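\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\def\PP{\mathbf P}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\fc{\mathfrak c}
\def\fe{\mathfrak e}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fsl{\mathfrak{sl}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
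\DeclareMathOperator{\ad}{ad}

\title{The Coble hypersurfaces, $E_8$\\ and the Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A general trivector in nine variables determines a genus two curve and its moduli space of rank three bundles, a double cover of $\PP^8$ branched along the Coble sextic. It is also an element of the Lie algebra $\fe_8$. We prove that the $SL_3$ Hitchin system of the curve is obtained by restricting the invariants of $\fe_8$ to lines through this element. One of the Hamiltonians is the Coble cubic multiplied by the square root of the Coble sextic. We deduce a closed formula, valid at every level, for the Hitchin connection in rank three and genus two: it is a logarithmic connection with constant residues along the forty reflection planes of the group $G_{32}$.
\end{abstract}

\section{Introduction}

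Hitchin attached two basic structures to the moduli space $\SU_C(n)$ of semistable rank $n$ bundles with trivial determinant on a curve $C$. The first is an integrable system on its cotangent bundle \cite{H1}. The second is a projectively flat connection on the spaces of generalized theta functions, whose monodromy gives the quantum representations of the mapping class group \cite{H2}. The integrable system can be written in Tyurin parameters \cite{Kr}, but it is rarely possible to express either structure in the coordinates of a projective model of $\SU_C(n)$.

The model case is that of rank two and genus two, where $\SU_C(2)=\PP^3$. The Hamiltonians were found by van Geemen and Previato \cite{GP}, and their determination was completed by Gaw\c{e}dzki and Tran-Ngoc-Bich \cite{GT}; see \cite{BEHLV} for odd determinant. Van Geemen and de Jong then computed the connection \cite{GJ}.

In rank three and genus two, the moduli space is a double cover $\vartheta:\SU_C(3)\to\PP(V)$, with $\dim V=9$. It is branched along the Coble sextic $\cC_6$, the dual of the Coble cubic $\cC_3$ \cite{Or,Ng}. Gruson, Sam and Weyman constructed $\cC_3$ from a trivector $\omega\in\wedge^3V$ \cite{GSW,GS}. Benedetti, Manivel and Tanturri showed that $\cC_6$ and its strata are orbital degeneracy loci of the same trivector \cite{BMT}. Behind these constructions lies the grading
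\[
\fe_8=\fsl(V)\oplus\wedge^3V\oplus\wedge^6V .
\]

Our purpose is to show that $\fe_8$ contains the whole Hitchin system. A cotangent vector to $\PP(V)$ at $[x]$ is a rank one nilpotent matrix $z=x\otimes\xi\in\fsl(V)$. It pulls back to a Higgs field on a bundle above $[x]$. It also defines a line $\omega+tz$ in $\fe_8$. To compare the two, we collect the basic invariants of $v\in\fe_8$ in the versal deformation of the $E_8$ singularity,
\[
F_v=Z^3+(I_2X^3+I_8X^2+I_{14}X+I_{20})Z+X^5+I_{12}X^3+I_{18}X^2+I_{24}X+I_{30}.
\]
Then $F_\omega=Z^3+f(X)$, and $C$ is the curve $Y^2=f(X)$. After some reminders in Section \ref{classical}, we study the lines $\omega+tz$ in Section \ref{model}, and relate them to Higgs fields in Sections \ref{hamiltonians} and \ref{spectral}. The outcome is the following.

\begin{theorem*}[Theorems \ref{thmcoble} and \ref{thmmain}]
Let $\omega$ be a general trivector, and let $\varphi$ be the Higgs field defined by $z=x\otimes\xi$, rescaled by a suitable non-zero constant depending only on $\omega$. Write its characteristic polynomial, in the trivialization $dX/Y$ of the canonical bundle, as $Z^3+q(X)Z+r(X)+\lambda Y$. Then:
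\begin{itemize}
\item the invariants of $\fe_8$ along the line $\omega+tz$ are given by
\[
F_{\omega+tz}=Z^3+t^2q(X)Z+f(X)+t^3r(X)+\tfrac14t^6\lambda^2 ;
\]
\item for suitably scaled equations of the Coble hypersurfaces,
\[
\lambda^2=\cC_6(x)\,\cC_3(\xi)^2 .
\]
\end{itemize}
\end{theorem*}

Thus the Hitchin system is an argument shift system in the sense of Manakov \cite{Ma} and Mishchenko--Fomenko \cite{MF}. It has Lax equations with a rational spectral parameter, although $C$ has genus two.

In Section \ref{connection} we quantize its quadratic part. A Cartan subspace $\fc\subset\wedge^3V$ carries the action of the reflection group $G_{32}$. Its forty reflection planes $\alpha_\eta=0$ are indexed by the pairs $\pm\eta$ of points of order three in the Jacobian. Each $\eta$ acts on $V$ by a Heisenberg matrix $U_\eta$, and we let $D_\eta$ be the vector field $x\mapsto U_\eta x$.

\begin{theorem*}[Theorem \ref{thmconnection}]
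On the complement of the forty planes in $\PP(\fc)$, the Hitchin connection on rank three theta functions of level $k\ge1$ is
\[
\nabla=d-\frac{1}{3(k+3)}\sum_{\pm\eta}\frac{d\alpha_\eta}{\alpha_\eta}\,D_\eta D_{-\eta}.
\]
\end{theorem*}

This has the shape of the Casimir connections of \cite{MTL}, with $G_{32}$ in place of a Weyl group. To our knowledge, it is the first such formula in rank greater than two for curves of genus at least two. Our arguments are specific to rank three and genus two, and we do not quantize the cubic Hamiltonians.

Two earlier ideas play an important role. The use of the Heisenberg group to recover a heat operator from its symbol comes from \cite{GJ}. The correspondence between the roots of $E_8$, the sections of the surface $Y^2=Z^3+f(X)$ and the three-torsion of the Jacobian was developed by Romano and Thorne \cite{RT}, building on \cite{Sh}.

\section{Classical facts}\label{classical}

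We work over $\CC$, and $\zeta$ is a primitive cube root of unity.

\subsection{Trivectors and the Coble hypersurfaces}\label{trivectors}

Let $\omega\in\wedge^3V$ be stable. The points $[\xi]\in\PP(V^\vee)$ where the bivector $\omega(\xi,\cdot,\cdot)$ has rank at most four form a surface $A$. There is a genus two curve $C$, with a marked Weierstrass point, such that $A\cong\Pic^1(C)$ and $V=\HHH^0(A,3\Theta)$ \cite{GSW,GS,RS}. The rank is at most six along $\cC_3$, which is the only cubic singular along $A$ \cite{Be}.

Let $M=\SU_C(3)$, with stable locus $M^s$. The theta map $\vartheta:M\to\PP(V)$ is finite of degree two and is branched along the irreducible sextic $\cC_6$. Its covering involution is $\iota:E\mapsto\sigma^*E^\vee$, where $\sigma$ is the hyperelliptic involution \cite{Or,Ng}. We put $\cL=\vartheta^*\cO(1)$, and let $w\in\HHH^0(M,\cL^3)$ be a square root of the equation of $\cC_6$.

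By \cite[Proposition 4.1]{BMT} and its proof, if $\omega$ is general and $[x]$ is a general point of $\cC_6$, there is a six-dimensional subspace $V_6\ni x$ such that
\begin{equation}\label{sexticflag}
\omega\in x\wedge(\wedge^2V)+(\wedge^2V_6)\wedge V,
\end{equation}
and the tangent hyperplane to $\cC_6$ at $[x]$ contains $\PP(V_6)$.

\subsection{The Hitchin system}\label{hitchin}

A point of $T^\vee M^s$ is a stable bundle $E$ with a traceless Higgs field $\varphi\in\HHH^0(\End(E)\otimes K)$. If $C$ has equation $Y^2=f(X)$ with $\deg f=5$, and $K$ is trivialized by $dX/Y$, then
\begin{equation}\label{charpoly}
\det(Z-\varphi)=Z^3+q(X)Z+r(X)+\lambda Y,\qquad \deg q\le2,\quad \deg r\le3 .
\end{equation}
The involution $\iota$ acts by $\varphi\mapsto-\sigma^*\varphi^t$. It fixes $q$ and $r$, and changes the sign of $\lambda$.

The eight coefficients of $(q,r,\lambda)$ define the Hitchin map. We will use the following properties \cite{H1,H2,BNR,La}.
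\begin{itemize}
\item The fibers have dimension eight, and the coefficients freely generate the ring of regular functions on $T^\vee M^s$.
\item A general fiber is the complement of a closed subset of codimension at least two in an abelian variety, on which $\cL$ extends to an ample line bundle.
\item The Hamiltonian fields of the coefficients form a basis of the constant vector fields on this abelian variety.
\end{itemize}

\subsection{The invariants of \texorpdfstring{$E_8$}{E8}}\label{invariants}

Let $\fh$ be a Cartan subalgebra of $\fg=\fe_8$. The basic invariants $I_d$ can be chosen so that the surfaces $S_v:Y^2=F_v(X,Z)$, for $v\in\fh$, have the following properties \cite{Sh,Sl}. We fix this choice.
\begin{itemize}
\item The singular points of $S_v$ are rational double points. Their types are the irreducible components of the system of roots vanishing on $v$.
\item If $v$ is regular, the sections of the elliptic fibration $S_v\to\PP^1_X$ form the root lattice. Restriction to the cuspidal fiber at infinity, whose smooth locus is the additive group, is evaluation at $v$. The section attached to a root $\alpha$ is polynomial, with leading terms $Z=\alpha(v)^{-2}X^2$ and $Y=\alpha(v)^{-3}X^3$.
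\end{itemize}
The product of the eight critical values of $F_v$ is an invariant of degree $240$, which vanishes exactly when $S_v$ is singular. It is therefore a non-zero multiple of $\Delta(v)=\prod_\alpha\alpha(v)$.

We denote by $\fg_0=\fsl(V)$, $\fg_1=\wedge^3V$ and $\fg_2$ the graded pieces of $\fg$, and by $\theta$ the automorphism acting by $\zeta^i$ on $\fg_i$. On $\fg_1$ the invariants of degree prime to three vanish, so $F_\omega=Z^3+f(X)$. A trivector is stable exactly when it is regular semisimple \cite[Section 2]{RS}, that is, when $f$ has simple roots.

\begin{lemma}\label{samecurve}
The curve $C$ attached to a stable trivector is isomorphic to $Y^2=f(X)$.
\begin{proof}
Rains and Sam \cite{RS} give a normal form $\gamma_g$, depending on a monic quintic $g$ without $X^4$ term. Every trivector has the same invariants as some $\gamma_g$, and these invariants are weighted homogeneous polynomials in the coefficients of $g$, which have weights $12,18,24,30$. Moreover $\gamma_g$ is stable exactly when $g$ has simple roots, and its curve is then $Y^2=g(X)$.

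The map $g\mapsto f$ is a surjective graded endomorphism of the space $\CC^4/\mathfrak S_5$ of such quintics, hence an automorphism. It preserves the discriminant. So it lifts to $\CC^4$, the universal cover branched with index two along the discriminant. The lift is linear and normalizes $\mathfrak S_5$. Since all automorphisms of $\mathfrak S_5$ are inner, it is a scalar times a permutation. Thus $f$ and $g$ differ by a scaling of their roots.
\end{proof}
\end{lemma}

A \emph{Clebsch pair} of $f$ is a pair of polynomials $(G,H)$, of degrees two and three, such that $f=H^2-G^3$. Up to $(G,H)\mapsto(\zeta G,-H)$, these pairs correspond bijectively to the forty pairs $\pm\eta$ of points of order three in $JC$. The correspondence is determined by generators $s_\pm$ of $\HHH^0(K\otimes\eta^{\pm1})$ such that
\begin{equation}\label{clebsch}
s_+s_-=G,\qquad s_\pm^3=H\pm Y .
\end{equation}

\subsection{The Heisenberg group}

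We follow \cite[Sections 1.2 and 3.1]{GS}. Choose a basis $(e_i)$ of $V$ indexed by $\FF_3^2$. Translations and multiplications by characters generate the Heisenberg group $\cH$. Its normalizer induces $Sp_4(\FF_3)$ on $\cH/\mu_3\cong\FF_3^4$. Let $\jmath$ be the involution $e_i\mapsto e_{-i}$. Each $\eta\in\FF_3^4$ has a unique lift $U_\eta\in\cH$ such that $\jmath U_\eta\jmath=U_\eta^{-1}$.

The Cartan subspace $\fc=(\wedge^3V)^{\cH}$ consists of the trivectors
\[
\omega_c=\sum_{i,j}c(i-j)\,e_i\wedge e_j\wedge e_{-i-j},
\]
where $c$ is an odd function on $\FF_3^2$. We identify $\fc$ in this way with the odd part of $V^\vee$. Up to scalars, this is compatible with the action of $Sp_4(\FF_3)$, as one checks on its generators: linear substitutions, quadratic characters and the Fourier transform.

Every stable trivector is conjugate to a point of the complement $\fc^\circ$ of the reflection planes. For such a point, $\cH$ acts on $A$ by three-torsion translations, and on $M$ by tensor product. The variety $\PP(\fc^\circ)$ parametrizes all genus two curves with a Weierstrass point and a level three structure.

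\begin{lemma}\label{heisenberg}
The following hold.
\begin{enumerate}
\item The point $[c]$ lies on the surface $A$ of $\omega_c$.
\item For $\eta\neq0$, the operator $\frac12(U_\eta+U_\eta^{-1})$ acts on the odd part of $V^\vee$ as $-\frac12+\frac32P_\eta$, where $P_\eta$ is a projection of rank one. Its kernel is a reflection plane $\alpha_\eta=0$. The bracket $[\omega_c,U_\eta]$ is $\alpha_\eta(c)$ times a fixed trivector.
\item For $c,u\in\fc$ we have $\sum_{\pm\eta}P_\eta u=10u$ and $\sum_{\pm\eta}P_\eta c\cdot P_\eta u=4\,c\cdot u$ in $\Sym^2\fc$.
\end{enumerate}
\begin{proof}
The matrix of $\omega_c(c,\cdot,\cdot)$ is proportional to $\big(c(i-j)c(i+j)\big)$. It is unchanged under $j\mapsto-j$, so its rank is at most five. Being skew-symmetric, it has rank at most four.

For the second statement we may assume that $U_\eta$ is multiplication by a character. Let $i_0$ generate its kernel. Both assertions are then immediate, with $\alpha_\eta(c)=c(i_0)$, because $1+\zeta+\zeta^2=0$.

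Finally, $\fc$ and $\Sym^2\fc$ are irreducible under $Sp_4(\FF_3)$, of dimensions $4$ and $10$. The two sums define invariant operators of trace $40$.
\end{proof}
\end{lemma}

\section{The model: lines through a trivector}\label{model}

We regard polynomials on $\fg_0$ as functions on $T^\vee\PP(V)$ through the moment map $z=x\otimes\xi$, where $\xi(x)=0$. This map respects Poisson brackets. The invariant form on $\fg$ is normalized so that it extends the trace form of $\fsl(V)$.

\subsection{Commuting functions}

Write $I_d(\omega+tz)=\sum_kt^kI_{d,k}(z)$. Invariance under $\theta$ shows that $I_{d,k}=0$ unless $k\equiv d$ modulo three. The next lemma is the usual argument of \cite{MF}, averaged over $\theta$.

\begin{lemma}\label{commute}
The functions $I_{d,k}$ Poisson commute on $\fg_0$.
\begin{proof}
If $I$ is an invariant, the $\fg_0$-component of $\nabla I(\omega+tz)$ is $\frac13\sum_j\nabla I(\zeta^j\omega+tz)$. So it suffices to show that $(z,[\nabla I(v),\nabla I'(v')])=0$ for $v=\zeta^j\omega+tz$ and $v'=\zeta^l\omega+t'z$. For general $t,t'$, the element $z$ is a combination of $v$ and $v'$. The claim follows, since $v$ commutes with $\nabla I(v)$ and $v'$ with $\nabla I'(v')$.
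\end{proof}
\end{lemma}

For $\omega=\omega_c$ in $\fc^\circ$ and $u\in\fc$, we set
\begin{equation}\label{Omega}
\Omega_u(x,\xi)=\sum_{\pm\eta}\frac{\alpha_\eta(u)}{\alpha_\eta(c)}\,\xi(U_\eta x)\,\xi(U_\eta^{-1}x).
\end{equation}
Let $B_u$ be the endomorphism of $\fsl(V)$ which multiplies each basis vector $U_\eta$ by $\alpha_\eta(u)/\alpha_\eta(c)$. By Lemma \ref{heisenberg},
\begin{equation}\label{manakov}
[\omega,B_uz]=[u,z].
\end{equation}

\begin{proposition}\label{quadratic}
The span of $I_{2,2},I_{8,2},I_{14,2},I_{20,2}$ is the space of all $\Omega_u$.
\begin{proof}
The map $\ad\omega:\fg_0\to\fg_1$ is injective, so its transpose $\fg_2\to\fg_0$ is surjective. Write $z=[\omega,y]$. Then
\[
e^{t\ad y}(\omega+tz)=\omega+\tfrac12t^2[y,z]+O(t^3).
\]
For $d\equiv2$ modulo three, the gradient $u=\nabla I_d(\omega)$ lies in $\fg_1$ and commutes with $\omega$, so it lies in $\fc$. These four gradients form a basis of $\fc$, since $\omega$ is regular. By \eqref{manakov} and the injectivity of $\ad\omega$ on $\fg_0$, we have $[u,y]=B_uz$. Hence $I_{d,2}=\frac12(B_uz,z)=\frac19\Omega_u$.
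\end{proof}
\end{proposition}

\subsection{The behavior at infinity}

Suppose that $\omega(\xi,\cdot,\cdot)$ has rank eight, or that it has rank six and $x$ is not in its support. We can then decompose $V=\CC x\oplus W\oplus\CC e'\oplus\CC e''$, with $\dim W=6$, $\ker\xi=\CC x\oplus W\oplus\CC e'$ and $\xi(e'')=1$, in such a way that
\begin{equation}\label{normalform}
\omega=e'\wedge\psi'+e''\wedge\psi''+\pi\,x\wedge e'\wedge e''+\omega_1 .
\end{equation}
Here $\psi',\psi''\in\wedge^2W$ and $\omega_1\in\wedge^3W+x\wedge e'\wedge W+x\wedge(\wedge^2W)$. The scalar $\pi$ vanishes exactly when $[\xi]\in\cC_3$.

Let $g_\tau\in SL(V)$ act with weight $2-2\ell$ on $x$, weight $\ell$ on $W$, and weight $-1-2\ell$ on $e',e''$. Then $z$ has weight $3$, and the first two terms of \eqref{normalform} have weight $-1$. The third term has weight $-6\ell$, and the components of $\omega_1$ have weights $3\ell$, $1-3\ell$ and $2$. Put
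\[
v_\tau=\tau\,g_\tau(\omega+\tau^{-4}z),\qquad s=z+e'\wedge\psi'+e''\wedge\psi''.
\]
Taking $\ell=0$ in general, and $\ell=1/6$ when $\pi=0$, we get
\begin{equation}\label{limits}
v_\tau=s+O(\tau),\qquad\text{respectively}\qquad v_\tau=s+O(\tau^{3/2}).
\end{equation}

\begin{lemma}\label{D4}
For general $\psi',\psi''$, the element $s$ commutes with a subalgebra of type $D_4$.
\begin{proof}
There is a basis $u_1^\pm,u_2^\pm,u_3^\pm$ of $W$ in which $\psi'$ and $\psi''$ are combinations of the $u_i^+\wedge u_i^-$. Consider the roots of the three algebras $\fsl\langle u_i^+,u_i^-\rangle$, together with the weights of $u_1^\pm\wedge u_2^\pm\wedge u_3^\pm$ and $x\wedge e'\wedge e''$ and their opposites. These $24$ roots form a system of type $D_4$. Two monomial trivectors have orthogonal weights when they share exactly one factor. Using this, we see that the system is orthogonal to all roots occurring in $s$.
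\end{proof}
\end{lemma}

\begin{proposition}\label{shape}
On $T^\vee\PP(V)$ we have
\[
F_{\omega+tz}=Z^3+t^2Q(X)Z+f(X)+t^3R(X)+t^6\Lambda,
\]
where $\deg Q\le2$, $\deg R\le3$ and $\Lambda=I_{30,6}$.
\begin{proof}
We may assume that $\omega$ and $z$ are general. By \eqref{limits}, $\tau^dI_d(\omega+\tau^{-4}z)$ tends to $I_d(s)$. So $I_{d,k}=0$ for $4k>d$. Moreover $I_d(s)=I_{d,d/4}$, which is zero unless $4$ divides $d$. In view of the congruence $k\equiv d$, we only have to prove that $I_{20}(s)=I_{24}(s)=0$.

The roots vanishing on the semisimple part of $s$ form a Levi subsystem, which has at most one component not of type $A$. By Lemma \ref{D4} it has one. Therefore $S_s$ has exactly one singular point of type $D$ or $E$. Since $F_s$ is an odd polynomial, this point is fixed by $(X,Y,Z)\mapsto(-X,\sqrt{-1}\,Y,-Z)$, so it is the origin. Hence the linear part $I_{20}(s)Z+I_{24}(s)X$ of $F_s$ vanishes.
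\end{proof}
\end{proposition}

\begin{lemma}\label{vanishing}
Suppose that $4I_{8,2}^3+27I_{12,3}^2$ is not identically zero as a function of $(\omega,x,\xi)$. Then $\Lambda$ vanishes whenever $[\xi]\in\cC_3$.
\begin{proof}
It suffices to treat a general trivector of the form \eqref{normalform} with $\pi=0$. We have $F_s=P_0+X^5$, where $P_0=Z^3+I_{8,2}X^2Z+I_{12,3}X^3$. This cubic form depends only on $\psi',\psi''$, and by hypothesis it has distinct roots. By Euler's relation, the only singular point of $S_s$ is the origin, and it has type $D_4$.

The centralizer of the semisimple part of $s$ therefore has derived algebra $D_4$, which must be the subalgebra of Lemma \ref{D4}. The nilpotent part of $s$ lies in this subalgebra and commutes with it, so it is zero. As $s$ is semisimple, \eqref{limits} shows that the eigenvalues of $\ad v_\tau$ which tend to zero are $O(\tau^{3/2})$. There are $24$ roots among them, so $\Delta(v_\tau)=O(\tau^{36})$.

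On the other hand, by homogeneity,
\[
F_{v_\tau}(\tau^6X,\tau^6Z)=\tau^6\Lambda+\tau^{18}(Z^3+QZ+R)+\tau^{30}f .
\]
The cubic $Z^3+QZ+R$ has leading form $P_0$, hence four critical points counted with multiplicity. So $F_{v_\tau}$ has four critical values of the form $\tau^6\Lambda+O(\tau^{18})$. The other four tend to the non-zero critical values of $F_s$. If $\Lambda$ were not zero, $\Delta(v_\tau)$ would have order exactly $24$ in $\tau$, a contradiction.
\end{proof}
\end{lemma}

\subsection{A reduction to \texorpdfstring{$E_6$}{E6}}

Let $\omega\in\fc$ be general, fix $\eta\neq0$, and let $V_0,V_1,V_2$ be the three-dimensional eigenspaces of $U_\eta$. The algebra of fixed points of $U_\eta$ in $\fg$ is $\fe_6\oplus\fsl_3$. Accordingly $\omega=\omega'+\omega''$, with $\omega'\in V_0\otimes V_1\otimes V_2\subset\fe_6$. We identify $T^\vee\PP(V_0)$ with the set of pairs $(x,\xi)$ such that $x\in V_0$ and $\xi$ vanishes on $\CC x\oplus V_1\oplus V_2$. For these pairs, $z$ lies in $\fsl(V_0)\subset\fe_6$.

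\begin{proposition}\label{E6}
There is a Clebsch pair $(G,H)$ of $f$, canonically attached to $\pm\eta$, such that on $T^\vee\PP(V_0)$
\[
Q=-3\eps_0G,\qquad R=2h_0H,\qquad\Lambda=h_0^2-\eps_0^3
\]
for some functions $\eps_0,h_0$. The function $\eps_0$ is not identically zero. In particular $I_{8,2}\neq0$.
\begin{proof}
We construct a two-parameter deformation of $S_\omega$, and show that it contains the surfaces $S_{\omega+tz}$.

Take for $\fh$ the centralizer of $\omega$. Three roots of $\fsl_3$ take values $\delta,\zeta\delta,\zeta^2\delta$ on $\omega$. The $240$ roots have distinct restrictions to $\fc$, since $\fh$ is spanned by $\fc$ and its complex conjugate. So the sections of $S_\omega$ attached to our three roots are determined by their leading terms. They are therefore $(Z,Y)=(\zeta^iG,H)$ for some Clebsch pair $(G,H)$. Consider the surfaces
\begin{equation}\label{family}
Y^2=Z^3-3\eps GZ-G^3-\eps^3+(H+h)^2 .
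\end{equation}
For small $\eps,h\in\CC$, this is $S_v$ for a unique $v=v(\eps,h)\in\fh$ close to $\omega$. The three sections deform to $(\zeta^iG+\zeta^{-i}\eps,H+h)$, with the same leading terms. Hence $v=v'+\omega''$ with $v'\in\fe_6$. Let $J_2,J_5,J_6,J_8,J_9,J_{12}$ be basic invariants of $\fe_6$.

\smallskip
We claim that $J_2,J_5,J_6,J_9$ take the same values at $v'$ and at $\omega'$. Let $T$ be the projective cubic surface with affine equation
\[
m^3+n^3-3G(X)m-3\eps n+2(H(X)+h)=0 .
\]
Computing the Aronhold invariants of this cubic in $(m,n)$ shows that \eqref{family} is the Jacobian fibration of the pencil $X=\text{constant}$. The pencil has three base points $O_1,O_2,O_3$, so the elliptic surface \eqref{family} is the blow-up of $T$ at these points. Give $G,\eps,H+h$ the weights $2,2,3$. The coordinates $Z,Y$ of the section $O_i-O_j$ are universal polynomials of weights $2$ and $3$ in these quantities. Substitution in \eqref{family} shows that it is, up to sign, one of our three sections. Consequently the root lattice of $\fe_6$ is $K_T^\perp$, and $v'$ is its restriction to the cuspidal curve $D$ cut out on $T$ by the plane at infinity.

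Put $m=\delta^{-1}X+p$. Since $H^2-G^3$ is monic of degree five, the equation of $T$ becomes
\[
n^3+3\delta^{-1}p^2X+\delta^3X^2+b_1p^3+b_2pX+b_3X+b_4p-3\eps n+(b_5+2h)=0,
\]
where the $b_i$ do not depend on $\eps,h$. This is homogeneous if $p,n,X$ have weights $3,4,6$, and the coefficients $b_1,b_2,b_3,b_4,\eps,b_5+2h$ have weights $3,3,6,9,8,12$. An additive coordinate on $D$ is $n/p$, of weight one. Up to a factor independent of $\eps,h$, the values at $v'$ of the $27$ minuscule weights are the coordinates of the points where the $27$ lines meet $D$.

Whatever these six coefficients are, the plane at infinity is the tangent plane at the cusp, so no line of $T$ passes through the cusp. By properness, the $27$ coordinates are integral over the ring of coefficients. Thus $J_d(v')$ is a polynomial of weight $d$ in the coefficients. For $d=2,5,6,9$ it cannot involve $\eps$ or $h$, which proves the claim.

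\smallskip
The elements $v'+\omega''\in\fh$ satisfying these four conditions form a smooth germ of surface at $\omega$. The injective holomorphic map $(\eps,h)\mapsto v(\eps,h)$ is therefore a local isomorphism onto it.

Now let $\CC^*$ act on $V_0$ with weights $(2,-1,-1)$, the first being that of $x$. Then $z$ has weight $3$, and all components of $\omega'$ have weight at least $-1$. So $t^k$ can occur in $J_d(\omega'+tz)$ only if $4k\le d$ and $k\equiv d$ modulo three. For $d=2,5,6,9$ this leaves no positive $k$. Hence, for small $t$, the surface $S_{\omega+tz}$ has the form \eqref{family}. Comparison with Proposition \ref{shape} gives $\eps=\eps_0t^2$, $h=h_0t^3$ and the stated formulas.

Finally, if $\eps_0$ vanished identically, all $\Omega_u$ would vanish on $T^\vee\PP(V_0)$, by Proposition \ref{quadratic}. Choose $U_\gamma$ commuting with $U_\eta$ and not scalar on $V_0$. Its term in \eqref{Omega} does not vanish on $T^\vee\PP(V_0)$, and it is the only term with a pole along $\alpha_\gamma(c)=0$. So the restriction of $\Omega_u$ is non-zero for general $c$ and $u$.
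\end{proof}
\end{proposition}

\section{The Hamiltonians}\label{hamiltonians}

In this section and the next one, $\omega$ is general. Away from $w=0$, the map $\vartheta$ is \'etale and identifies cotangent spaces. A regular function on $T^\vee\PP(V)$ therefore defines an $\iota$-invariant rational function on $T^\vee M^s$, with poles at most along the irreducible divisor $w=0$.

\subsection{Lifting to the moduli space}

\begin{lemma}\label{killing}
The function $I_{8,2}$ is regular on $T^\vee M^s$.
\begin{proof}
This function is $SL(V)$-invariant, of degrees $6,2,2$ in $\omega,x,\xi$. Let $[x]$ be a general point of $\cC_6$. Write $V=\CC x\oplus W_5\oplus W_3$, where $V_6=\CC x\oplus W_5$ is as in \eqref{sexticflag}.

Invariance under the one-parameter subgroup with weights $(8,-1,-1)$ on the three summands shows that $I_{8,2}$ only involves the component of $\omega$ in $\wedge^3(W_5\oplus W_3)$. For the subgroup with weights $(0,3,-5)$, this component has weights at least $1$, while $\xi$ has weights $-3$ and $5$. So only the restriction of $\xi$ to $W_5$ contributes. In particular, the conormal direction of $\cC_6$ lies in the kernel of the quadratic form $I_{8,2}(x,\cdot)$.

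Choose local coordinates $y_1,\dots,y_8$ on $\PP(V)$ with $y_1=w^2$. We have shown that in the symmetric tensor $I_{8,2}$ the coefficient of each $\partial_1\partial_j$ is divisible by $y_1$. Since $\partial_1=\partial_w/2w$, the tensor has no pole along $w=0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{lift}
All the functions $I_{d,k}$ are regular on $T^\vee M^s$. There are linear endomorphisms $\mathsf A,\mathsf B$ of the spaces of polynomials of degrees at most two and three, a constant $\kappa$ and a polynomial $\Psi$ such that
\[
Q=\mathsf A(q),\qquad R=\mathsf B(r),\qquad\Lambda=\kappa\lambda^2+\Psi(q,r).
\]
\begin{proof}
By Lemma \ref{killing} and Proposition \ref{E6}, $I_{8,2}$ is a non-zero linear combination of the coefficients of $q$. Its Hamiltonian field is regular on $T^\vee M^s$, and annihilates each $I_{d,k}$ by Lemma \ref{commute}. If some $I_{d,k}$ had a pole, this field would be tangent to the divisor $w=0$. On a general Hitchin fiber, a non-zero constant vector field would then be tangent to an ample divisor. This is impossible, because an ample divisor has a finite stabilizer.

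So the $I_{d,k}$ are polynomials in $q,r,\lambda$. Their degrees and their invariance under $\iota$ give the stated forms.
\end{proof}
\end{proposition}

\subsection{The Coble Hamiltonian}

Let $[a]\in A$, and let $L$ be the corresponding line bundle of degree one. The divisor $a(x)=0$ in $M$ is the locus where $\HHH^0(E\otimes L)\neq0$. At a general point, $\vartheta$ is \'etale and this divisor is smooth. Then $\HHH^0(E\otimes L)$ and $\HHH^0(K\otimes E^\vee\otimes L^{-1})$ are generated by single sections $e$ and $e^\vee$.

The differential of the theta function $a(x)$ on $M\times\Pic^1(C)$ is given by the Petri product $e\otimes e^\vee$. Its trace $\beta\in\HHH^0(K)$ is the derivative of $a(x)$ along $A$. Its traceless part is the derivative along $M$, that is, the Higgs field defined by $x\otimes a$. Thus
\begin{equation}\label{petri}
\varphi=e\otimes e^\vee-\tfrac13\beta,\qquad
\varphi^2=\tfrac13\beta\,e\otimes e^\vee+\tfrac19\beta^2,\qquad
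\tr\varphi^2=\tfrac23\beta^2 .
\end{equation}

\begin{theorem}\label{thmcoble}
For a suitably scaled equation of the Coble cubic, $\lambda=w\,\cC_3(\xi)$. Moreover $\Lambda=\kappa\lambda^2$.
\begin{proof}
The function $\lambda$ is an anti-invariant section of $\Sym^3T_{M^s}$. Its image under $d\vartheta$ extends, by normality, to an anti-invariant section of $\vartheta^*\Sym^3T_{\PP(V)}$. The space of such sections is
\[
w\cdot\HHH^0\big(\PP(V),(\Sym^3T_{\PP(V)})(-3)\big)=w\cdot\Sym^3V .
\]
So $\lambda=w\,N(\xi)$ for a non-zero cubic form $N$ which does not depend on $x$.

Let $\varphi$ be as in \eqref{petri}, and let $\varphi'$ be any traceless Higgs field on $E$. The derivative of $\det$ at $\varphi$ in the direction $\varphi'$ is $\tr(\varphi^2\varphi')=\frac13\beta\,e^\vee(\varphi'e)$. It lies in $\HHH^0(K)\cdot\HHH^0(K^2)$, so it has no $Y$ term. Hence the differential of $N$ at $a$ vanishes on $x^\perp$. This holds for a general $x$ in the hyperplane $a^\perp$, so the differential is zero. Thus $N$ is singular along $A$, and it is the Coble cubic.

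Since $I_{8,2}\neq0$ and the coefficients of $q,r$ are algebraically independent, the hypothesis of Lemma \ref{vanishing} is satisfied. So both $\Lambda$ and $\lambda$ vanish on the divisor $\cC_3(\xi)=0$. The Hitchin fibers have dimension eight, so this divisor dominates the hyperplane $\lambda=0$ of the base. Therefore $\Psi=0$.
\end{proof}
\end{theorem}

\section{The spectral curves of a trivector}\label{spectral}

It remains to determine $\mathsf A$ and $\mathsf B$. We will see that the Clebsch pairs are eigenvectors.

\begin{lemma}\label{span}
For general $f$, the first members of the Clebsch pairs span the polynomials of degree at most two, and the second members span those of degree at most three.
\begin{proof}
By semicontinuity it suffices to treat $f=X^5+1$. The two spans are then stable under the action of $\mu_5$ on $X$, so they are spanned by monomials. We show that all coefficients of a pair $G=\sum g_iX^i$, $H=\sum h_iX^i$ are non-zero. This is clear for $g_2$ and $h_3$.

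If $g_0=0$, then $h_1=h_2=0$. The coefficients of $X^4$ and $X^5$ give $g_1^2g_2=0$ and $3g_1g_2^2=-1$, which is absurd. If $g_1=0$, the odd part of $H^2$ is $X^5$, so $h_0=h_1=0$. The coefficient of $X^2$ then gives $g_0^2g_2=0$, which is again absurd. The coefficient of $X$ now gives $2h_0h_1=3g_0^2g_1\neq0$.

Finally, suppose that $h_2=0$. The vanishing of the coefficients of $X,\dots,X^4$ and $X^6$ is preserved by rescaling $X$ and $(G,H)$, so we may assume $g_1=g_2=h_3=1$. Then
\[
2h_1=3(1+g_0),\qquad h_1^2=3g_0(1+g_0),\qquad 2h_0=1+6g_0 .
\]
Hence $g_0=3$, $h_1=6$ and $2h_0=19$. This contradicts $2h_0h_1=3g_0^2$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thmmain}
There is a constant $\rho\neq0$ such that $Q=\rho^2q$, $R=\rho^3r$ and $4\Lambda=\rho^6\lambda^2$.
\begin{proof}
We may assume that $\omega\in\fc$. Proposition \ref{E6} attaches a Clebsch pair to each $\pm\eta$. By Lemma \ref{samecurve} and \eqref{clebsch}, this pair corresponds to some $\pm\eta'$. The map $\pm\eta\mapsto\pm\eta'$ is locally constant in $\omega$, hence constant on a dense open subset of $\fc$. By naturality it commutes with $Sp_4(\FF_3)$. The stabilizer of a line of $\FF_3^4$ fixes no other line, so $\eta'=\pm\eta$.

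We now compute the Hitchin map on $T^\vee\PP(V_0)$. A bundle $E$ above a point of $\PP(V_0)$ is fixed by $\eta$, since $\vartheta$ has degree two. The strictly semistable fixed points are the finitely many bundles $L\oplus L\eta\oplus L\eta^{-1}$ with $L^3=\cO$. So for a general point $E$ is stable, and it is the direct image of a line bundle on the cyclic cover defined by $\eta$. The $\eta$-invariant traceless Higgs fields on $E$ are
\[
\varphi=\mu s_++\nu s_-,\qquad \mu,\nu\in\CC .
\]
They form the cotangent space of the fixed locus, which is generically \'etale over $\PP(V_0)$. By \eqref{clebsch},
\[
q=-3\mu\nu\,G,\qquad r=-(\mu^3+\nu^3)H,\qquad\lambda=-(\mu^3-\nu^3).
\]

Comparing with Proposition \ref{E6}, we find that $\mathsf A(G)=a_\eta G$ and $\mathsf B(H)=b_\eta H$, where $\eps_0=a_\eta\mu\nu$ and $2h_0=-b_\eta(\mu^3+\nu^3)$. In particular $a_\eta\neq0$. Theorem \ref{thmcoble} gives
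\[
\tfrac14b_\eta^2(\mu^3+\nu^3)^2-a_\eta^3\mu^3\nu^3=\kappa(\mu^3-\nu^3)^2,
\]
so that $a_\eta^3=b_\eta^2=4\kappa$.

The values of $a_\eta$ partition the forty lines of $\FF_3^4$ into at most three classes, and the values of $b_\eta$ into at most two. As above, these partitions are invariant under $Sp_4(\FF_3)$. This group acts primitively on the forty lines, so $a_\eta=a$ and $b_\eta=b$ do not depend on $\eta$. By Lemma \ref{span}, $\mathsf A=a$ and $\mathsf B=b$. We conclude by taking $\rho=b/a$.
\end{proof}
\end{theorem}

\begin{corollary}
Let $[x]\notin\cC_6$. The Higgs field defined by $z=x\otimes\xi$ is nilpotent if and only if the line $\omega+\CC z$ is contained in the adjoint orbit of $\omega$.
\begin{proof}
The orbit of a regular semisimple element is a fiber of the invariants.
\end{proof}
\end{corollary}

\begin{remark}
Up to a constant, the flow of $\Omega_u$ is $\dot z=[z,B_uz]$. By \eqref{manakov}, the quadratic Hitchin flows are therefore the Lax equations
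\[
(\omega+tz)^{\textstyle\cdot}=[\,\omega+tz,\ B_uz+t^{-1}u\,].
\]
The spectral curve can also be read off from the line. Rescale $\varphi$ so that $\rho=1$. Then $F_{\omega+tz}(X,tZ)$ is quadratic in $t^3$, with discriminant $(Z^3+qZ+r)^2-\lambda^2f$. This is the result of eliminating $Y$ from \eqref{charpoly}.
\end{remark}

\section{On the Hitchin connection}\label{connection}

We now let $[c]$ vary in $\PP(\fc^\circ)$, and work locally on this base. A tangent vector is an element $u$ of $\fc/\CC c$. Let $\Pi$ be the period matrix of $C$ in a normalized basis $\beta_1,\beta_2$ of $\HHH^0(K)$. Define a linear form $h_u$ on $\HHH^0(K^2)=\Sym^2\HHH^0(K)$ by
\[
h_u(\beta_i\beta_j)=h_u^{ij}=\frac{\partial_u\Pi_{ij}}{4\pi\sqrt{-1}} .
\]
This is the Kodaira--Spencer class, normalized so that classical theta functions of order $k$ are annihilated by $\partial_u-\frac1k\sum h_u^{ij}\partial_i\partial_j$.

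Hitchin's theorem is the non-abelian version of this equation \cite{H2,GJ,BBMP}. There is a differential operator on $\cL^k$ over the family of moduli spaces, equal to a first order lift of $\partial_u$ minus an operator along the fibers with principal symbol
\begin{equation}\label{hitchinsymbol}
\frac{1}{k+3}\,h_u(\tr\varphi^2).
\end{equation}
It is unique up to the addition of a function on the base. These heat operators define a projectively flat connection on
\[
\HHH^0(M,\cL^k)=\Sym^kV^\vee\oplus w\cdot\Sym^{k-3}V^\vee .
\]

\begin{proposition}\label{symbol}
For all $c\in\fc^\circ$ and $u\in\fc$, we have $\Omega_u=3\,h_u(\tr\varphi^2)$, where $\varphi$ is the pull-back of $x\otimes\xi$ by $\vartheta$.
\begin{proof}
By continuity we may assume that $c$ is general. The involution $\jmath$ preserves $A$ and inverts the three-torsion translations, so it acts as $-1$ once we take $[c]$ as origin. Up to a constant change of coordinates, $A$ is then parametrized by a vector $a$ of third order theta functions with characteristic. At the origin, $a$ is proportional to $c$, and its first derivatives $\partial_ia$ lie in the even part of $V^\vee$. In particular $[c]$ is locally a function of $\Pi$, so $u\mapsto h_u$ is an isomorphism from $\fc/\CC c$ to $\HHH^0(K^2)^\vee$.

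By Propositions \ref{quadratic} and \ref{lift}, we can therefore write $\Omega_u=\frac12h_{u'}(\tr\varphi^2)$ for some $u'$. We have to prove that $u'=6u$ modulo $c$. Consider the two sections of $\Sym^2V^\vee\otimes\cO_A(2)$ given by $\Omega_u(\cdot,a)$ and by the Hirota derivative
\[
\Gamma=\tfrac13\sum h_{u'}^{ij}\,(\partial_ia\cdot\partial_ja-a\cdot\partial_i\partial_ja)
=\tfrac13\sum h_{u'}^{ij}\,\partial_ia\cdot\partial_ja-a\cdot\partial_{u'}a .
\]
By \eqref{petri}, both take the value $\frac13h_{u'}(\beta^2)$ at a general point $x$ of the hyperplane $a^\perp$. Their difference is thus $a$ times a section of $V^\vee\otimes\cO_A(1)$. Such a section is an endomorphism of $V^\vee$. It commutes with $\cH$, so it is a scalar. Hence $\Omega_u(\cdot,a)=\Gamma$ modulo $a^2$.

Evaluate this identity at the origin, and project it to $\Sym^2\fc$ modulo $c^2$. The right-hand side becomes $-c\cdot u'$. The odd part of $U_\eta^{\pm1}c$ is $-\frac12c+\frac32P_\eta c$, and $\alpha_\eta(u)P_\eta c=\alpha_\eta(c)P_\eta u$. By Lemma \ref{heisenberg}, the left-hand side becomes
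\[
-\tfrac32\,c\cdot\sum_{\pm\eta}P_\eta u+\tfrac94\sum_{\pm\eta}P_\eta c\cdot P_\eta u=(-15+9)\,c\cdot u .
\]
So $u'=6u$ modulo $c$.
\end{proof}
\end{proposition}

\begin{remark}
In particular $Q$ does not vanish identically for any stable trivector. The identities of Theorems \ref{thmcoble} and \ref{thmmain} therefore extend by continuity, with $\rho\neq0$, to all stable trivectors, hence to all genus two curves.
\end{remark}

\begin{theorem}\label{thmconnection}
For every $k\ge1$, the Hitchin connection on $\HHH^0(M,\cL^k)$ over $\PP(\fc^\circ)$ is given, as a projective connection, by
\[
\nabla_u=\partial_u-\frac{1}{3(k+3)}\sum_{\pm\eta}\frac{\alpha_\eta(u)}{\alpha_\eta(c)}\,D_\eta D_{-\eta}.
\]
Here sections of $\cL^k$ are viewed as algebraic functions of $(c,x)$, homogeneous of degree $k$ in $x$.
\begin{proof}
For fixed $u$, the heat operators with symbol \eqref{hitchinsymbol} form an affine space, on which $\cH$ and $\iota$ act. By averaging, we can choose one which is invariant. It preserves the invariant part $\cO(k)$ of $\vartheta_*\cL^k$. So it induces a differential operator on $\cO(k)$, defined outside a subset of codimension at least two of $\PP(V)$, and hence everywhere.

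By Proposition \ref{symbol}, the induced operator differs from $\nabla_u$ by an operator of order at most one along $\PP(V)$. This difference commutes with $\cH$. Its symbol is an $\cH$-invariant element of $\fsl(V)$, so it is zero. The difference is therefore a function on the base. Since $\vartheta$ is generically \'etale, the same equality holds on $\cL^k$.
\end{proof}
\end{theorem}

The fundamental group of $\PP(\fc^\circ)$ has finite index in the genus two mapping class group modulo its center. The formula shows that the quantum representations can be deformed on this subgroup.

\begin{corollary}
For every $\varkappa\in\CC$, the connection $d-\varkappa\sum_{\pm\eta}D_\eta D_{-\eta}\,d\log\alpha_\eta$ on $\Sym^kV^\vee$ is flat. For $k\ge2$, the $\iota$-invariant summand of the level $k$ quantum representation therefore belongs to a non-constant family of projective representations of $\pi_1(\PP(\fc^\circ))$.
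\begin{proof}
Write the connection as $d-\varkappa\,\Xi$. The form $\Xi$ is closed, so the curvature is $\varkappa^2\,\Xi\wedge\Xi$. This is traceless, and it is scalar by Theorem \ref{thmconnection}, so it vanishes.

The monodromy around $\alpha_\eta=0$ has the same eigenvalues as $\exp(2\pi\sqrt{-1}\,\varkappa D_\eta D_{-\eta})$. On the polynomials of degrees $(k_0,k_1,k_2)$ in the three eigenspaces of $U_\eta$, the operator $D_\eta D_{-\eta}$ is the scalar $|k_0+\zeta k_1+\zeta^2k_2|^2$. For $k\ge2$ it takes at least two values, so the ratios of the eigenvalues of the monodromy vary with $\varkappa$.
\end{proof}
\end{corollary}

\end{document}
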